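\documentclass[12pt,a4paper]{article}
\usepackage[margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\ee}{\mathrm e}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ddt}{\frac{\mathrm d}{\mathrm dt}}
\newcommand{\LB}{\lambda_{\mathrm B}}
\newcommand{\rL}{\mathrm L}
\newcommand{\rH}{\mathrm H}
\newcommand{\rC}{\mathrm C}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cS}{\mathcal S}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\one}{\mathbf 1}
\newcommand{\wt}{\widetilde}

\begin{document}

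\title{Global stability of self-similar profiles of arbitrary amplitude in reaction-diffusion systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider the reaction-diffusion system for $\alpha X_1\rightleftharpoons\beta X_2$ on the real line, with two positive equilibria prescribed at $x=\pm\infty$. Mielke and Schindler proved convergence to a similarity profile. For $\alpha\ne\beta$ they needed the profile to be flat, and they asked whether large profiles are stable. We show that they are. For all $\alpha,\beta\geq1$, all diffusion constants, and all positive limits, the relative Boltzmann entropy in parabolic scaling variables satisfies $E(\tau)\le K(1+E(0))\,\ee^{-\tau/2}$ with $K$ independent of the solution. The exponent is optimal.

The estimate extends to complex balanced networks under a monotonicity condition, which holds automatically if there is a single, positive conservation law and no nonzero boundary equilibrium. For the latter networks we also construct profiles in dimensions $d=2,3$ and prove the rate $\ee^{-d\tau/2}$ for bounded solutions. For localized perturbations on the line we identify the leading term of the error. The proofs couple the entropy to a weighted $\rH^{-1}$ norm of the conserved quantities.
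\medskip

\noindent\emph{Keywords:} Diffusive mixing, relative entropy, duality estimates, complex balance, infinite mass.
\smallskip

\noindent\emph{MSC:} 35K57, 35C06, 35B40.
\end{abstract}

\section{Introduction}

On bounded domains, entropy methods show that large classes of reaction-diffusion systems with mass-action kinetics relax to a constant equilibrium, see e.g.\ \cite{Gro83,DeF06,DFT17}. On the whole space one can prescribe different equilibria at infinity. They act as reservoirs of infinite mass, and one expects them to mix in a self-similar way. For scalar diffusion equations this was proved by comparison arguments in \cite{vDP77}, and for the Ginzburg--Landau equation by a local analysis in \cite{GaM98}. For an irreversible reaction of two species, convergence in an averaged sense is derived from a fast-reaction limit in \cite{CrH16}. For $2X_1\rightleftharpoons X_2$ on the line, all bounded nonnegative solutions approach the set of constant equilibria locally uniformly \cite{GaS22}.

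The work closest to ours is that of Mielke and Schindler \cite{MiS23a}, who treat
\begin{equation}\label{eq:two}
u_t=d_1\Delta u+\alpha k\,(v^\beta-u^\alpha),\qquad
v_t=d_2\Delta v-\beta k\,(v^\beta-u^\alpha)
\end{equation}
on the real line. Here $d_1,d_2,k>0$ and $\alpha\ge\beta\ge1$, and $c=(u,v)$ tends to $(A_\pm^\beta,A_\pm^\alpha)$ for $x\to\pm\infty$, where $A_\pm>0$. We put the initial time at $t=1$, so that their scaling variables become $\tau=\log t$ and $y=x/\sqrt t$. The similarity profile $U=(U_1,U_2)$, constructed in \cite{MiS23b}, solves
\begin{equation}\label{eq:prof2}
DU''+\frac y2\,U'+\Lambda\binom{\alpha}{-\beta}=0,\qquad U_1^\alpha=U_2^\beta,\qquad
U(\pm\infty)=(A_\pm^\beta,A_\pm^\alpha),
\end{equation}
with $D=\operatorname{diag}(d_1,d_2)$ and a Lagrange multiplier $\Lambda(y)$. The distance to the profile is measured by the relative Boltzmann entropy
\begin{equation}\label{eq:E}
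E(\tau)=\int_{\R^d}\sum_i U_i(y)\,\LB\Big(\frac{c_i(\ee^\tau,\ee^{\tau/2}y)}{U_i(y)}\Big)\dd y,
\qquad \LB(\rho)=\rho\log\rho-\rho+1 .
\end{equation}
The scaling contributes the term $-\frac d2E$ to $\dot E$, and $d/2$ is called the bonus factor in \cite{MiS23a}. The multiplier $\Lambda$ contributes a mixed term without sign. The same strategy was later applied to the damped Euler equations in \cite{EiS25}.

For $\alpha=\beta$, the decay rate $1/2$ is reached in \cite[Sec.\,4]{MiS23a}, where a power-type entropy is used if $\alpha\ge3$. For $\alpha>\beta$, the mixed term consumes part of the bonus factor. The main theorem of \cite[Sec.\,5]{MiS23a} therefore assumes the flatness condition
\[
\theta:=(\alpha-\beta)\,\|\Lambda/U_2\|_\infty<1/2 ,
\]
and it yields at best the rate $\min\{\frac12-\theta,\frac1{\alpha-1}\}$. Stability for large $|A_+-A_-|$ is stated there as an open problem.

We solve this problem and remove both losses in the rate. Theorem \ref{th:line} shows that for all $\alpha,\beta\ge1$ and all $d_1,d_2,k,A_\pm>0$ there is a constant $K$ such that
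\begin{equation}\label{eq:main}
E(\tau)\le K\,\big(1+E(0)\big)\,\ee^{-\tau/2}\qquad\text{for all }\tau\ge0
\end{equation}
and all bounded nonnegative initial data. The constant does not depend on the data, not even on their supremum. The proof has two main steps.
\begin{itemize}
\item We keep the spatial localization of the mixed term. With $\xi=c-U(x/\sqrt t)$, its critical part is bounded by a multiple of $\int|\xi|^2/(t+|x|^2)\dd x$.
\item We show that this integral is dissipated by a weighted $\rH^{-1}$ norm of the conserved quantity $\beta\xi_1+\alpha\xi_2$. The error is the reactive dissipation times $C/t$. Hence an arbitrarily large multiple of the squared norm can be added to the entropy once $t$ is large.
\end{itemize}
Estimates in $\rH^{-1}$ are a familiar tool. They underlie the duality method for reaction-diffusion systems, see \cite{Pie10,BMM21}. Antiderivatives are used for diffusion waves in \cite{HsL92,GaM98} and for the construction of profiles in \cite{MiS23b}. In \cite{GJR20} an antiderivative in several dimensions is defined through an elliptic problem. What we add is the choice of the weight, which reproduces the bonus factor exactly, and a coercivity estimate that links this norm to the entropy for states of any size.

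Section \ref{se:weight} introduces the weighted norm. The stability argument needs no comparison principle, so in Section \ref{se:RDS} we set it up for reaction networks. Section \ref{se:line} proves \eqref{eq:main}. In Section \ref{se:bounded} we consider bounded solutions in dimensions $d\le3$. There we obtain the rate $d/2$ and uniform convergence (Theorem \ref{th:multi}), show that this rate is optimal (Proposition \ref{pr:sharp}), and determine the leading term for localized perturbations on the line (Theorem \ref{th:shift}). Extensions to networks and to $d\ge2$ were proposed in \cite[Sec.\,1]{MiS23a}.

We do not treat vanishing limits $A_\pm=0$, dimensions $d\ge4$, or networks that violate condition (M) below. Solutions of \eqref{eq:two} are always global and bounded. For general networks we make no such claim, and \eqref{eq:main} holds on the interval of existence.

\section{A weighted $\rH^{-1}$ estimate for diffusion equations on the whole space}
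\label{se:weight}

The difference $z$ of two solutions of $w_t=\Delta\Phi(w)$ satisfies an equation $z_t=\Delta j$, where $j$ is a bounded positive multiple of $z$ if the diffusion is nondegenerate. We construct a functional that detects the sign of $z\cdot j$ and involves no derivative of the factor between $j$ and $z$.

For $t\ge1$ and a parameter $L\ge1$ we set
\begin{equation}\label{eq:weights}
\omega(t,x)=\frac1{t+|x|^2},\qquad \sigma(t,x)=Lt+|x|^2,\qquad\text{so that}\quad
\frac\omega L\le\frac1\sigma\le\omega\le\frac1t .
\end{equation}
Note that $\int_{\R^d}\omega^l\dd x=C\,t^{d/2-l}$ for $l>d/2$. We write $\|\cdot\|_p$ for the norm of $\rL^p(\R^d)$.

Let $X$ be the completion of $\rC_{\mathrm c}^\infty(\R^d;\R^m)$ in the norm $\|(1+|x|^2)^{1/2}\nabla\phi\|_2$. The identity $d\int|\phi|^2\dd x=-2\int\phi\cdot(x\cdot\nabla)\phi\dd x$ gives Hardy's inequality $\|\phi\|_2\le\frac2d\,\||x|\nabla\phi\|_2$. Thus $X\subset\rH^1$ and $\rH^{-1}\subset X^*$. For $z\in X^*$ we define the squared dual norm
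\[
\cH_t(z)=\sup\Big\{\langle z,\phi\rangle^2\ :\ \phi\in X,\ \int_{\R^d}\sigma(t,x)\,|\nabla\phi|^2\dd x\le1\Big\}.
\]
It satisfies
\begin{equation}\label{eq:Hsize}
\cH_t(z)\le4\,\|z\|_2^2,\qquad\text{and for }d=1\text{ also}\qquad \cH_t(z)\le t^{-1/2}\,\|z\|_1^2 .
\end{equation}
The first bound follows from Hardy's inequality. The second follows from $\|\phi\|_\infty^2\le\frac14\|\phi'\|_1^2\le\frac{\pi}{4\sqrt{Lt}}\int\sigma|\phi'|^2\dd x$.

\begin{proposition}[Evolution of the weighted norm]\label{pr:H}
Let $I\subset[1,\infty)$ be a compact interval. Assume that the $\R^m$-valued functions $z\in\rC(I;\rL^2)$ and $j\in\rL^2(I;\rH^1)$ satisfy $z_t=\Delta j$. Then $t\mapsto\cH_t(z(t))$ is absolutely continuous, and
\[
\ddt\cH_t(z(t))\le\int_{\R^d}\frac1\sigma\Big(\frac4L\,|j|^2-2\,z\cdot j\Big)\dd x .
\]
\end{proposition}

\begin{proof}
By the Lax--Milgram lemma, $\mathcal A_t=-\operatorname{div}(\sigma\nabla\,\cdot\,)$ is a symmetric isomorphism from $X$ to $X^*$. It depends affinely on $t$, with derivative $-L\Delta$. With $\phi=\mathcal A_t^{-1}z$ we have $\cH_t(z)=\langle z,\phi\rangle$. Since $z\in\rH^1(I;X^*)$, this function is absolutely continuous, and
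\[
\ddt\cH_t(z)=2\langle\Delta j,\phi\rangle-L\,\|\nabla\phi\|_2^2 .
\]
The equation for $\phi$ reads $\Delta\phi=-\big(z+2(x\cdot\nabla)\phi\big)/\sigma$, and the right-hand side lies in $\rL^2$. Therefore
\[
\ddt\cH_t(z)=\int_{\R^d}\Big(-\frac{2\,z\cdot j}{\sigma}-\frac{4\,j\cdot(x\cdot\nabla)\phi}{\sigma}-L|\nabla\phi|^2\Big)\dd x .
\]
By Young's inequality, the last two terms add up to at most $4|x|^2|j|^2/(L\sigma^2)$, and $|x|^2\le\sigma$.
\end{proof}

For example, if $j=az$ with $0<a_*\le a(t,x)\le a^*$ and $L\ge4a^*$, then $\ddt\cH_t(z)\le-\frac{a_*}L\int\omega|z|^2\dd x$. The oscillation of $a$ need not be small.

\section{The reaction-diffusion system}
\label{se:RDS}

We first describe the networks and their profiles. Then we derive the entropy balance and the coercivity estimate. From now on $d\in\{1,2,3\}$.

\subsection{Networks and their similarity profiles}

Products, quotients, logarithms, and exponentials of vectors are taken componentwise, and a dot denotes the scalar product. We write $\one=(1,\dots,1)$ and $c^\gamma=\prod_ic_i^{\gamma_i}$.

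Consider $n$ species and finitely many reactions $\alpha^r\to\beta^r$ with rate constants $k_r>0$. The vectors $\alpha^r,\beta^r\in\R^n$ have entries in $\{0\}\cup[1,\infty)$, and a reversible pair counts as two reactions. With $D=\operatorname{diag}(d_1,\dots,d_n)$ and $d_i>0$, the system is
\begin{equation}\label{eq:RDS}
c_t=D\Delta c+R(c),\qquad R(c)=\sum_rk_r\,c^{\alpha^r}(\beta^r-\alpha^r),\qquad c(1,\cdot)=c^0 .
\end{equation}
The map $R$ takes values in the stoichiometric subspace $\cS=\operatorname{span}\{\beta^r-\alpha^r\}$.

We assume that the network is complex balanced in the sense of \cite{HoJ72}. This means that
\begin{equation}\label{eq:CB}
\sum_rk_r\,p^{\alpha^r}\big(F(\beta^r)-F(\alpha^r)\big)=0\qquad\text{for all }F:\R^n\to\R
\end{equation}
holds for some $p=c^\circ\in(0,\infty)^n$. Detailed balance is a special case. Let
\[
\cZ_+=\{\,c^\circ\ee^\mu:\ \mu\in\cS^\perp\}.
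\]
Replacing $F(\gamma)$ by $\ee^{\mu\cdot\gamma}F(\gamma)$ shows that \eqref{eq:CB} holds for every $p\in\cZ_+$. In particular $R=0$ on $\cZ_+$. Since $p^{\alpha^r-\beta^r}$ is constant on $\cZ_+$, the function
\[
g(c)=\sum_rk_r\,p^{\alpha^r}\Big((c/p)^{\beta^r/2}-(c/p)^{\alpha^r/2}\Big)^2,\qquad c\in[0,\infty)^n,
\]
does not depend on the choice of $p\in\cZ_+$. It will serve as the density of the reactive dissipation. We denote its zero set by $\cZ$, so that $\cZ\cap(0,\infty)^n=\cZ_+$.

\begin{definition}[Similarity profile]\label{de:profile}
A similarity profile is a smooth map $U:\R^d\to\cZ_+$ such that the closure $\cK$ of its range is a compact subset of $\cZ_+$, and $P(t,x):=U(x/\sqrt t)$ satisfies
\begin{equation}\label{eq:profile}
\ell:=P_t-D\Delta P\in\cS\qquad\text{and}\qquad
|\partial_t^i\nabla^lP|\le C_{i,l}\,\omega^{i+l/2}\quad\text{for all }i,l\ge0 .
\end{equation}
\end{definition}

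The first condition says that $D\Delta U+\frac12\,y\cdot\nabla U\in\cS$, as in \eqref{eq:prof2}. The second gives $|\ell|\le C\omega$. Our stability results rest on the following monotonicity condition, which is modeled on the hypothesis of the existence theory in \cite[Sec.\,2]{MiS23b}.
\begin{itemize}
\item[(M)] There are a matrix $Q\in\R^{m\times n}$ with $\ker Q=\cS$ and a number $a>0$ such that
\[
\cB(\xi):=Q\xi\cdot QD\xi\ \ge\ a|\xi|^2
\]
whenever $\xi\in[0,\infty)^n$, or $\xi=c-p$ with $c\in\cZ$ and $p\in\cK$.
\end{itemize}
Taking $c=p\,\ee^{s\nu}$ and letting $s\to0$, we see that (M) implies
\begin{equation}\label{eq:tangent}
\cB(p\nu)\ge a\,|p\nu|^2\qquad\text{for }p\in\cK\text{ and }\nu\in\cS^\perp .
\end{equation}

We say that the network has a \emph{scalar reduction} if $\cS^\perp=\R q$ for some $q\in(0,\infty)^n$ and $\cZ\subset\cZ_+\cup\{0\}$. In that case (M) restricts neither the profile nor the diffusion constants. The next two results are proved in Appendix \ref{se:app}. We use $\mathbb S^0=\{\pm1\}$.

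\begin{proposition}[Profiles for networks with a scalar reduction]\label{pr:exist}
Assume that the network has a scalar reduction, and let $U_\infty:\mathbb S^{d-1}\to\cZ_+$ be smooth. Then there is a unique similarity profile with $U(s\vartheta)\to U_\infty(\vartheta)$ as $s\to\infty$ for all $\vartheta\in\mathbb S^{d-1}$. It satisfies {\rm(M)} with $Q=q^\top$.
\end{proposition}

\begin{lemma}[Gaussian tails for $d=1$]\label{le:gauss}
Let $\cK\subset\cZ_+$ be a compact set for which {\rm(M)} holds, and let $U\in\rC^2(\R;\cK)$ satisfy $DU''+\frac y2U'\in\cS$. Then $U$ is smooth and all its derivatives decay like Gaussians. In particular, $U$ is a similarity profile.
\end{lemma}

\begin{example}\label{ex:all}
(a) For \eqref{eq:two} we have $c^\circ=(1,1)$, $q=(\beta,\alpha)$, and $\cZ=\{(A^\beta,A^\alpha):A\ge0\}$. So there is a scalar reduction. For $d=1$, the profile from Proposition \ref{pr:exist} is the solution of \eqref{eq:prof2}.

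(b) The network $2X_1\rightleftharpoons X_2$, $X_1+X_2\rightleftharpoons X_3$ with unit rate constants has $q=(1,2,3)$ and $\cZ=\{(A,A^2,A^3):A\ge0\}$. It has a scalar reduction, but it is not cooperative.

(c) The reaction $X_1+X_2\rightleftharpoons X_3$ with unit rate constants has two conservation laws, and $\cZ=\{c\ge0:c_3=c_1c_2\}$. For $Q\xi=(\xi_1+\xi_3,\xi_2+\xi_3)$ we get
\[
\cB(\xi)=d_1\xi_1^2+d_2\xi_2^2+2d_3\xi_3^2+(d_1+d_3)\,\xi_1\xi_3+(d_2+d_3)\,\xi_2\xi_3 .
\]
If $\xi=c-p$ with $c\in\cZ$ and $p\in\cZ_+$, then $\xi_3=c_2\xi_1+p_1\xi_2$. Hence one of the last two terms is nonnegative and can be dropped. It follows that (M) holds for every profile if $(d_i+d_3)^2<8d_id_3$ for $i=1,2$. This is the range $3-\sqrt8<d_i/d_3<3+\sqrt8$ found by Mielke and Schindler, who obtain positive profiles in it when the limits are close, see \cite[Sec.\,4.4]{MiS23c}.
\end{example}

We now fix a similarity profile $U$. Until the end of Section \ref{se:line}, the letter $C$ denotes constants that depend only on the system and on $U$.

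\subsection{The entropy balance}

Let $h(c|b)=\sum_ib_i\LB(c_i/b_i)$. For $b$ in a fixed compact subset of $(0,\infty)^n$ and all $c\in[0,\infty)^n$ we have
\begin{equation}\label{eq:hbounds}
C^{-1}\min\{|c-b|,\,|c-b|^2\}\le h(c|b)\le C\,|c-b|^2 .
\end{equation}
We work in the physical variables and set
\[
\xi=c-P,\qquad \cE(t)=\int_{\R^d}h(c|P)\dd x=t^{d/2}E(\log t),\qquad \cG(t)=\int_{\R^d}g(c)\dd x .
\]
Thus $E$ decays with the full bonus factor $d/2$ if and only if $\cE$ is bounded.

For nonnegative $c^0\in\rL^\infty$, problem \eqref{eq:RDS} has a unique maximal mild solution on an interval $[1,T_*)$. It is nonnegative, classical for $t>1$, and bounded on $[1,T]\times\R^d$ for each $T<T_*$. By a \emph{solution} we mean such a function with $E(0)=\cE(1)<\infty$, or equivalently with $c^0-U\in\rL^2$. This includes the continuous data with limits at $\pm\infty$ and finite entropy used in \cite{MiS23a}. For \eqref{eq:two} the rectangles $[0,A^\beta]\times[0,A^\alpha]$ are invariant regions, cf.\ \cite[Ch.\,14]{Smo94}. So in that case $T_*=\infty$, and $\sup|c|$ is bounded in terms of $\|c^0\|_\infty$.

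We need two properties of solutions on $[1,T]$. First, $c_i>0$ for $t>1$, because $c_i^0\not\equiv0$ and $R_i(c)$ is bounded below by a constant multiple of $-c_i$ on bounded sets. Second,
\begin{equation}\label{eq:xi}
\xi_t-D\Delta\xi=R(c)-R(P)-\ell=V\xi-\ell
\end{equation}
with a bounded measurable matrix field $V$. Since $d\le3$, we have $\ell\in\rC([1,T];\rL^2)$. The Picard iteration for this linear equation converges both in $\rL^\infty$ and in $\rC([1,T];\rL^2)$. Together with the energy estimate for the heat equation this gives
\begin{equation}\label{eq:reg}
\xi\in\rC([1,T];\rL^2)\cap\rL^2(1,T;\rH^1).
\end{equation}
The differential inequalities below hold in the sense of distributions. The functionals being differentiated are continuous in $t$ by \eqref{eq:hbounds} and \eqref{eq:reg}, so the inequalities can be integrated between any two times.

The next result is a version of the splitting of the dissipation in \cite[Sec.\,3.2]{MiS23a}. We allow a general reference state $b$, which is needed in Section \ref{se:bounded}. Let
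\[
\Theta_r(\rho)=\rho^{\beta^r}-\rho^{\alpha^r}-(\beta^r-\alpha^r)\cdot(\rho-\one).
\]
On bounded subsets of $[0,\infty)^n$, both $\Theta_r(\rho)$ and $(\rho^{\beta^r/2}-\rho^{\alpha^r/2})^2$ are $O(|\rho-\one|^2)$.

\begin{proposition}[Entropy balance]\label{pr:entropy}
Let $c$ be a solution, and let $I\subset[1,T_*)$ be a compact interval. Let $b$ be smooth on $I\times\R^d$ with $P/2\le b\le2P$. Assume that $b-P$ and $f:=b_t-D\Delta b-R(b)$ are $O(\omega)$. Then, with $\rho=c/b$,
\begin{multline}\label{eq:balance}
\ddt\int h(c|b)\dd x+\int\sum_id_ib_i\frac{|\nabla\rho_i|^2}{\rho_i}\dd x
+\int\sum_rk_rb^{\alpha^r}\big(\rho^{\beta^r/2}-\rho^{\alpha^r/2}\big)^2\dd x\\
\le\int\Big(\sum_rk_r\big(b^{\alpha^r}-P^{\alpha^r}\big)\Theta_r(\rho)-f\cdot(\rho-\one)\Big)\dd x .
\end{multline}
\end{proposition}

\begin{proof}
For $t>1$ the chain rule gives
\[
\partial_th(c|b)-\Delta\sum_id_ib_i\LB(\rho_i)+\sum_id_ib_i\frac{|\nabla\rho_i|^2}{\rho_i}
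=R(c)\cdot\log\rho-\big(R(b)+f\big)\cdot(\rho-\one).
\]
For $u,v>0$ we have $u\log(v/u)\le2\sqrt{uv}-2u=v-u-(\sqrt v-\sqrt u)^2$. With $u=\rho^{\alpha^r}$ and $v=\rho^{\beta^r}$ this yields
\begin{equation}\label{eq:react}
R(b\rho)\cdot\log\rho-R(b)\cdot(\rho-\one)\le\sum_rk_rb^{\alpha^r}\Big(\Theta_r(\rho)-\big(\rho^{\beta^r/2}-\rho^{\alpha^r/2}\big)^2\Big).
\end{equation}
Moreover, $\sum_rk_rp^{\alpha^r}\Theta_r(\rho)=0$ for $p\in\cZ_+$, by \eqref{eq:CB} with $F(\gamma)=\rho^\gamma-\gamma\cdot(\rho-\one)$. Using this with $p=P$, we obtain the pointwise form of \eqref{eq:balance}.

Now multiply by a cut-off function $\chi(x/s)$, integrate, and let $s\to\infty$. On $I$ the function $\rho$ is bounded, and $\rho-\one$ and $f$ are bounded in $\rL^2$. Hence the term with the Laplacian is $O(s^{-2})$. Fatou's lemma applies to the gradient term, and dominated convergence applies to all others.
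\end{proof}

For $b=P$ we have $f=\ell$, and \eqref{eq:balance} reduces to
\begin{equation}\label{eq:basic}
\dot\cE\le-\cG-\int_{\R^d}\ell\cdot(c/P-\one)\dd x .
\end{equation}
The last integral corresponds to the mixed term of \cite{MiS23a}. We estimate it as follows.

\begin{lemma}[The mixed term]\label{le:mixed}
For all $c\in[0,\infty)^n$, $p\in\cK$, and $\gamma\in\cS$ we have
\begin{equation}\label{eq:mixed}
|\gamma\cdot(c/p-\one)|\le C\,|\gamma|\,\big(\sqrt{g(c)}+h(c|p)\big).
\end{equation}
Consequently, every solution satisfies
\begin{equation}\label{eq:Edot}
\dot\cE\le-\frac12\,\cG+C\int_{\R^d}\omega\,h(c|P)\dd x+C\,t^{d/2-2}.
\end{equation}
\end{lemma}

\begin{proof}
It suffices to prove \eqref{eq:mixed} for $\gamma=\beta^r-\alpha^r$. Put $\rho=c/p$. If $|\rho-\one|\le\frac12$, Taylor's formula gives
\[
\gamma\cdot(\rho-\one)=2\big(\rho^{\beta^r/2}-\rho^{\alpha^r/2}\big)+O(|\rho-\one|^2),
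\]
and $|\rho-\one|^2\le Ch(c|p)$ by \eqref{eq:hbounds}. If $|\rho-\one|>\frac12$, then \eqref{eq:hbounds} gives $|\rho-\one|\le Ch(c|p)$. This proves \eqref{eq:mixed}.

Since $|\ell|\le C\omega$, the integrand in \eqref{eq:basic} is now bounded in modulus by $\frac12g(c)+C\omega^2+C\omega\,h(c|P)$, and \eqref{eq:Edot} follows.
\end{proof}

\subsection{Dissipation through the conserved quantities}

The quadratic form $\cB$ vanishes on $\cS$ and is indefinite in general. The reactive dissipation compensates for this on the whole state space.

\begin{lemma}[Global coercivity]\label{le:coercive}
Under {\rm(M)} there are $\delta,M>0$ such that
\[
\cB(c-p)+M\,g(c)\ge\delta\,|c-p|^2\qquad\text{for all }c\in[0,\infty)^n\text{ and }p\in\cK .
\]
\end{lemma}

\begin{proof}
Suppose not. Then there are $c_l\in[0,\infty)^n$ and $p_l\in\cK$, $l\in\mathbb N$, such that $\xi_l=c_l-p_l$ satisfies $\cB(\xi_l)+l\,g(c_l)<|\xi_l|^2/l$. In particular $\xi_l\ne0$. Along a subsequence we have $p_l\to p\in\cK$, $\xi_l/|\xi_l|\to\eta$, and $|\xi_l|\to s\in[0,\infty]$. Then
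\[
|\eta|=1,\qquad\cB(\eta)\le0,\qquad g(c_l)/|\xi_l|^2\to0 .
\]
We show that $\cB(\eta)\ge a$ in each case, which is a contradiction.

If $s=\infty$, then $\eta\in[0,\infty)^n$, and (M) applies.

If $0<s<\infty$, then $c_l\to p+s\eta$ and $g(p+s\eta)=0$. So (M) applies to $s\eta$.

If $s=0$, we divide \eqref{eq:mixed} by $|\xi_l|$ and use $h(c_l|p_l)\le C|\xi_l|^2$. In the limit we find $\eta/p\in\cS^\perp$, and \eqref{eq:tangent} applies.
\end{proof}

Assume (M). By \eqref{eq:xi}, the functions $z=Q\xi$ and $j=QD\xi$ satisfy $z_t=\Delta j$, because $R(c)$ and $\ell$ lie in $\ker Q$. We fix $L=\max\{1,4\|QD\|^2/\delta\}$ and write $\cH(t)=\cH_t(Q\xi(t))$. Proposition \ref{pr:H} and \eqref{eq:reg} give
\begin{equation}\label{eq:Hdot0}
\dot\cH\le\int_{\R^d}\frac{\delta|\xi|^2-2\cB(\xi)}{\sigma}\dd x .
\end{equation}
By Lemma \ref{le:coercive} the numerator is at most $-\delta|\xi|^2+2Mg(c)$. With \eqref{eq:weights} we arrive at
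\begin{equation}\label{eq:Hdot}
\dot\cH\le-\frac\delta L\int_{\R^d}\omega\,|\xi|^2\dd x+\frac{2M}t\,\cG .
\end{equation}

\section{Convergence on the real line}
\label{se:line}

The following theorem is our main result.

\begin{theorem}[Convergence for profiles of arbitrary amplitude]\label{th:line}
Let $d=1$, and let $U$ be a similarity profile satisfying {\rm(M)}. There is a constant $K$, depending only on the system and on $U$, such that every solution of \eqref{eq:RDS} satisfies
\[
E(\tau)\le K\,\big(1+E(0)\big)\,\ee^{-\tau/2}\qquad\text{for }0\le\tau<\log T_* .
\]
In particular, for system \eqref{eq:two} and the profile \eqref{eq:prof2} this holds for all $\tau\ge0$, with arbitrary $\alpha,\beta\ge1$ and $d_1,d_2,k,A_-,A_+>0$.
\end{theorem}

The summand $1$ cannot be omitted if $\ell\not\equiv0$, since $P$ is then not a solution. The proof is given at the end of this section and combines two lemmas. The first one contains the Lyapunov argument.

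\begin{lemma}[Large times]\label{le:late}
There is $t_0\ge1$, independent of the solution, such that
\[
\cE(t)\le C\,\big(1+\cE(s)+s^{-1/2}\cE(s)^2\big)\qquad\text{for }t_0\le s\le t<T_* .
\]
\end{lemma}

\begin{proof}
By \eqref{eq:Edot} and \eqref{eq:hbounds} there is a constant $C_1$ with
\[
\dot\cE\le-\frac12\,\cG+C_1\int_\R\omega\,|\xi|^2\dd x+C_1t^{-3/2}.
\]
Put $N=C_1L/\delta$ and $t_0=\max\{1,4MN\}$. Adding $N$ times \eqref{eq:Hdot} gives
\[
\ddt\big(\cE+N\cH\big)\le C_1t^{-3/2}\qquad\text{for }t\ge t_0 .
\]
Hence $\cE(t)\le\cE(s)+N\cH(s)+2C_1$.

Split $\xi(s)=\xi^\flat+\xi^\sharp$ into its parts on the sets $\{|\xi|\le1\}$ and $\{|\xi|>1\}$. By \eqref{eq:hbounds} we have $\|\xi^\flat\|_2^2+\|\xi^\sharp\|_1\le C\cE(s)$. Since $\cH_s^{1/2}$ is a norm, \eqref{eq:Hsize} yields $\cH(s)\le C\big(\cE(s)+s^{-1/2}\cE(s)^2\big)$.
\end{proof}

To obtain a bound that is linear in $E(0)$, we will apply this at a time $s$ of order $(1+E(0))^2$. The second lemma covers the time before.

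\begin{lemma}[The initial phase]\label{le:early}
Every solution satisfies $\cE(t)\le C\big(\cE(1)+\sqrt t\,\big)$ for $1\le t<T_*$.
\end{lemma}

\begin{proof}
By (M) we have $\cS\cap[0,\infty)^n=\{0\}$. Separating $\cS$ from the unit simplex gives a vector $q\in\cS^\perp\cap(0,\infty)^n$. The function $w=q\cdot c\geq0$ satisfies $w_t=(q\cdot Dc)_{xx}$, where $0\le q\cdot Dc\le d^*w$ with $d^*=\max_id_i$.

Fix $s\in[1,T_*)$. We test with the time-independent function $\psi=\omega(s,\cdot)\in\mathrm W^{2,1}(\R)$, which satisfies $\psi''\le6\psi^2\le6\psi/s$. This gives $\ddt\int\psi w\dd x\le\frac{6d^*}s\int\psi w\dd x$. Gr\"onwall's lemma on $[1,s]$ yields
\[
\int_\R\omega(s,x)\,w(s,x)\dd x\le\ee^{6d^*}\int_\R\omega(s,x)\,w(1,x)\dd x .
\]
The integrand in \eqref{eq:basic} is bounded in modulus by $C\omega\,(1+w)$. We integrate \eqref{eq:basic} in time and use $\int_0^t\omega(s,x)\dd s=4\kappa(x)$, where $\kappa(x)=\frac14\log(1+t/x^2)$. With $\rho^0=c^0/U$ we find
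\[
\cE(t)\le\cE(1)+C\int_\R\Big(1+\sum_i\rho_i^0\Big)\,\kappa\dd x .
\]
Now apply the Fenchel--Young inequality $\rho\kappa\le\LB(\rho)+\ee^\kappa-1$ with $\rho=1$ and with $\rho=\rho_i^0$. The claim follows, because $\int\LB(\rho_i^0)\dd x\le C\cE(1)$ and
\[
\int_\R(\ee^\kappa-1)\dd x=\sqrt t\int_\R\big((1+y^{-2})^{1/4}-1\big)\dd y=C\sqrt t .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:line}]
Let $s=t_0\,(1+\cE(1))^2$. For $t\le s$ with $t<T_*$, Lemma \ref{le:early} gives $\cE(t)\le C(1+\cE(1))$. If $s<T_*$, this implies $s^{-1/2}\cE(s)^2\le C(1+\cE(1))$. Then Lemma \ref{le:late} gives $\cE(t)\le C(1+\cE(1))$ for $s\le t<T_*$ as well. Since $E(\tau)=\ee^{-\tau/2}\cE(\ee^\tau)$, the estimate is proved. The statement on \eqref{eq:two} follows from Example \ref{ex:all}(a) and Proposition \ref{pr:exist}.
\end{proof}

\section{Convergence of bounded solutions in dimensions $d\le3$}
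\label{se:bounded}

For $d\ge2$ the error $t^{d/2-2}$ in \eqref{eq:Edot} is not integrable. It arises because $P$ is in exact chemical equilibrium, while the reaction has to supply the flux $\ell$. We therefore add the first term of a Hilbert expansion to $P$. Corrections of this kind are common in relaxation problems, see e.g.\ \cite{LaT13}.

In this section we consider global solutions with $|c(t,x)|\le\bar c$ for all $t$ and $x$, and the constants $C$ may also depend on $\bar c$.

\subsection{Decay with the full bonus factor}

\begin{theorem}[Convergence for $d\le3$]\label{th:multi}
Let $U$ be a similarity profile on $\R^d$ satisfying {\rm(M)}. For every $\bar c$ there is a constant $K(\bar c)$ such that all global solutions with $|c|\le\bar c$ satisfy
\[
E(\tau)\le K(\bar c)\,\big(1+E(0)\big)\,\ee^{-d\tau/2}\quad\text{for all }\tau\ge0,\qquad
\lim_{t\to\infty}\|c(t)-P(t)\|_\infty=0 .
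\]
For \eqref{eq:two} this applies to all solutions and to all profiles from Proposition \ref{pr:exist}.
\end{theorem}

We first construct the correction and then adapt the two differential inequalities to it.

\begin{lemma}[Corrected profile]\label{le:corr}
There are $t_1\ge1$ and a smooth function $b$ on $[t_1,\infty)\times\R^d$ such that $P/2\le b\le2P$, $b^{\alpha^r}\ge\frac12P^{\alpha^r}$ for all $r$, and
\[
|b-P|\le C\omega,\qquad|b_t-D\Delta b-R(b)|\le C\omega^2 .
\]
\end{lemma}

\begin{proof}
For $p\in\cK$ the Jacobian $R'(p)$ maps $\cS$ into $\cS$. We claim that this restriction is injective. Let $\eta\in\cS$ satisfy $R'(p)\eta=0$, and put $c_s=p+s\eta$ for small $s>0$. By \eqref{eq:react} and \eqref{eq:CB},
\[
g(c_s)\le-R(c_s)\cdot\log(c_s/p)=O(s^3).
\]
Now \eqref{eq:mixed} with $\gamma=\eta$ gives $s\,\eta\cdot(\eta/p)=O(s^{3/2})$, so $\eta=0$.

Hence $J(p)=(R'(p)|_\cS)^{-1}$ exists and is smooth for $p$ near $\cK$. Put $\zeta=J(P)\ell$ and $b=P+\zeta$. By \eqref{eq:profile} we have $|\zeta|\le C\omega$ and $|\zeta_t|+|\Delta\zeta|\le C\omega^2$. Since $\omega\le1/t$, the comparisons between $b$ and $P$ hold for $t\ge t_1$ if $t_1$ is large. Finally, $R(b)=R'(P)\zeta+O(|\zeta|^2)=\ell+O(\omega^2)$ and $b_t-D\Delta b=\ell+O(\omega^2)$.
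\end{proof}

For $t\ge t_1$ we set
\[
\rho=c/b,\qquad\wt\cE=\int_{\R^d}h(c|b)\dd x,\qquad\wt\cG=\int_{\R^d}g(P\rho)\dd x .
\]
Since $c$ is bounded, \eqref{eq:hbounds} shows that $\cE$ is comparable to $\|\xi\|_2^2$, and $\wt\cE$ to $\|c-b\|_2^2$. Thus
\begin{equation}\label{eq:equiv}
\wt\cE\le C\big(\|\xi\|_2^2+t^{d/2-2}\big)\qquad\text{and}\qquad\|\xi\|_2^2\le C\big(\wt\cE+t^{d/2-2}\big).
\end{equation}

\begin{lemma}[Corrected estimates]\label{le:correst}
For $t\ge t_1$ we have
\begin{align}
\ddt\wt\cE+\frac1C\,\|\nabla\rho\|_2^2&\le-\frac12\,\wt\cG+C\int_{\R^d}\omega\,|\xi|^2\dd x+C\,t^{d/2-3},\label{eq:Etilde}\\
\delta|\xi|^2-2\cB(\xi)&\le-\frac\delta2\,|\xi|^2+2M\,g(P\rho)+C\omega^2 .\label{eq:Btilde}
\end{align}
\end{lemma}

\begin{proof}
We apply Proposition \ref{pr:entropy}. As $\rho$ is bounded, the gradient term in \eqref{eq:balance} controls $\|\nabla\rho\|_2^2$. The third term on the left is at least $\frac12\wt\cG$, because $b^{\alpha^r}\ge\frac12P^{\alpha^r}$. Since $|\rho-\one|\le C(|\xi|+\omega)$, the integrand on the right is at most
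\[
C\omega\,|\rho-\one|^2+C\omega^2|\rho-\one|\le C\big(\omega|\xi|^2+\omega^3\big).
\]
This proves \eqref{eq:Etilde}.

Next let $\wt\xi=P\rho-P$. Then $|\wt\xi-\xi|=|(P-b)\rho|\le C\omega$. Lemma \ref{le:coercive} gives $2\delta|\wt\xi|^2-2\cB(\wt\xi)\le2Mg(P\rho)$. The left-hand side is a quadratic form in $\wt\xi$, so
\[
2\delta|\xi|^2-2\cB(\xi)\le2Mg(P\rho)+C\omega\,(|\xi|+\omega).
\]
Now \eqref{eq:Btilde} follows from Young's inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:multi}]
Inserting \eqref{eq:Btilde} into \eqref{eq:Hdot0} and using \eqref{eq:weights} gives
\[
\dot\cH\le-\frac\delta{2L}\int_{\R^d}\omega\,|\xi|^2\dd x+\frac{2M}t\,\wt\cG+C\,t^{d/2-3}.
\]
Choose $N$ so large that $N\delta/(2L)$ exceeds the constant in \eqref{eq:Etilde}, and put $t_2=\max\{2,t_1,4MN\}$. Both numbers depend on the solution only through $\bar c$. Then
\begin{equation}\label{eq:Lyap}
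\ddt\big(\wt\cE+N\cH\big)+\frac1C\,\|\nabla\rho\|_2^2\le C\,t^{d/2-3}\qquad\text{for }t\ge t_2,
\end{equation}
and the right-hand side is integrable because $d\le3$.

On $[1,t_2]$, estimate \eqref{eq:Edot} gives $\dot\cE\le C(1+\cE)$, hence $\cE\le C(1+\cE(1))$. By \eqref{eq:equiv} and \eqref{eq:Hsize}, the same bound holds for $\wt\cE+N\cH$ at $t=t_2$. By \eqref{eq:Lyap} it persists for all $t\ge t_2$, and \eqref{eq:equiv} transfers it back to $\cE$. This proves the decay estimate.

We have also shown that $\rho-\one\in\rL^\infty(t_2,\infty;\rL^2)$ and $\nabla\rho\in\rL^2(t_2,\infty;\rL^2)$. By the Gagliardo--Nirenberg inequality, $|\rho-\one|^{2+4/d}$ is integrable over $[t_2,\infty)\times\R^d$. On this set $b$ is Lipschitz continuous. Also $c$ is uniformly continuous there, because each $c_i$ is a bounded solution of a heat equation with bounded source. An integrable and uniformly continuous function vanishes at infinity. Hence $\|\rho(t)-\one\|_\infty\to0$, and $|b-P|\le C/t$ completes the proof.
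\end{proof}

\subsection{Optimality and localized perturbations}

Finite entropy alone does not allow a larger exponent in Theorems \ref{th:line} and \ref{th:multi}. In this subsection the constants may depend on the solution.

\begin{proposition}[Optimality of the rate]\label{pr:sharp}
For every similarity profile of \eqref{eq:two} on $\R^d$, $d\le3$, there is a solution with $\sup_{\tau\ge0}\ee^{\eta\tau}E(\tau)=\infty$ for all $\eta>d/2$.
\end{proposition}

\begin{proof}
Take $c^0=U+(\varphi,0)$ with $\varphi(x)=(2+|x|)^{-d/2}/\log(2+|x|)$, which lies in $\rL^2\cap\rL^\infty$. Suppose that $E(\tau)\le C\ee^{-(d/2+\varepsilon)\tau}$ for some $\varepsilon\in(0,1)$. Since the solution is bounded, $\|\xi(t)\|_2\le Ct^{-\varepsilon/2}$.

Let $0\le\chi\in\rC_{\mathrm c}^\infty(\R^d)$ be equal to $1$ on the unit ball, and let $s\ge2$. We test $(q\cdot\xi)_t=\Delta(q\cdot D\xi)$ with $\chi(x/s)$ on the time interval $[1,s^2]$ and obtain
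\[
\frac{s^{d/2}}{C\log s}\le\int_{\R^d}\beta\varphi(x)\chi(x/s)\dd x
\le Cs^{d/2}\|\xi(s^2)\|_2+Cs^{d/2-2}\int_1^{s^2}\|\xi(t)\|_2\dd t\le Cs^{d/2-\varepsilon}.
\]
This is false for large $s$.
\end{proof}

On the line the rate doubles for localized perturbations, and the leading term is determined by the excess mass. As for the diffusion waves in \cite{HsL92}, this mass acts as a shift of the profile.

\begin{theorem}[Leading term for localized perturbations]\label{th:shift}
Let $d=1$, and assume that the network has a scalar reduction. Let $U$ be the similarity profile with limits $U_-\ne U_+$ in $\cZ_+$. Let $c$ be a bounded global solution with $(1+|x|)(c^0-U)\in\rL^1$, and set
\[
x_0=\frac{1}{q\cdot(U_+-U_-)}\int_\R q\cdot(c^0-U)\dd x .
\]
Then
\[
\big\|c(\ee^\tau,\ee^{\tau/2}\,\cdot\,)-U-x_0\,\ee^{-\tau/2}\,U'\big\|_2\le C\,\ee^{-3\tau/4}
\qquad\text{for all }\tau\ge0,
\]
and
\[
\lim_{\tau\to\infty}\ee^\tau E(\tau)=\frac{x_0^2}2\int_\R\sum_i\frac{(U_i')^2}{U_i}\dd y .
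\]
\end{theorem}

\begin{proof}
Assume first that $x_0=0$, and put $z=q\cdot\xi$ and $j=q\cdot D\xi$. Since $z(1)$ has integral zero and a finite first moment, $Z^0(x)=\int_{-\infty}^xz(1,x')\dd x'$ lies in $\rL^1\cap\rL^\infty$. By \eqref{eq:reg}, the function $Z(t)=Z^0+\int_1^tj_x(s)\dd s$ belongs to $\rH^1(1,T;\rL^2)$ for all $T$, and $Z_x=z$. Thus \eqref{eq:Btilde} gives, for $t\ge t_1$,
\[
\ddt\|Z\|_2^2=-2\int_\R\cB(\xi)\dd x\le-\frac\delta2\,\|\xi\|_2^2+2M\,\wt\cG+Ct^{-3/2}.
\]
From \eqref{eq:Etilde}, \eqref{eq:equiv}, and $t\omega\le1$ we get
\[
\ddt\big(t\,\wt\cE\big)\le-\frac t2\,\wt\cG+C\,\|\xi\|_2^2+Ct^{-3/2}.
\]
For large $N$ and $t\ge\max\{t_1,4MN\}$, the derivative of $t\wt\cE+N\|Z\|_2^2$ is therefore at most $Ct^{-3/2}$. So $t\wt\cE$ is bounded, and \eqref{eq:equiv} and \eqref{eq:reg} give $\|\xi(t)\|_2^2\le C/t$ for all $t\ge1$.

For general $x_0$ we apply this to the solution $c(t,x-x_0)$. Its initial perturbation has a finite first moment by Lemma \ref{le:gauss}. Its excess mass is zero, because $\int\big(U(x-x_0)-U(x)\big)\dd x=-x_0(U_+-U_-)$. In the scaling variables the result reads
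\[
\big\|c(\ee^\tau,\ee^{\tau/2}\,\cdot\,)-U(\,\cdot+x_0\ee^{-\tau/2})\big\|_2^2\le C\,\ee^{-3\tau/2}.
\]
The first claim follows by Taylor's formula, since $U''\in\rL^2$. By Theorem \ref{th:multi} we have $\|\xi(t)\|_\infty\to0$. Hence $h(c|P)=(1+o(1))\sum_i\xi_i^2/(2P_i)$ uniformly in $x$, and the second claim follows from the first.
\end{proof}

\appendix
\section{Existence and decay of similarity profiles}
\label{se:app}

\begin{proof}[Proof of Proposition \ref{pr:exist}]
\emph{Condition {\rm(M)}.} The set $\cZ_+\cup\{0\}=\{c^\circ\ee^{sq}:s\in\R\}\cup\{0\}$ is totally ordered componentwise. Hence, for each vector $\xi$ occurring in (M), either $\xi$ or $-\xi$ lies in $[0,\infty)^n$. For such vectors $(q\cdot\xi)(q\cdot D\xi)\ge\sum_id_iq_i^2\xi_i^2$.

\emph{Reduction.} The map $s\mapsto q\cdot(c^\circ\ee^{sq})$ is a diffeomorphism from $\R$ onto $(0,\infty)$. So $\cZ_+$ has a smooth parametrization $\Psi:(0,\infty)\to\cZ_+$ with $q\cdot\Psi(w)=w$ and $\Psi_i'>0$. As in \cite{MiS23b}, put $\Phi(w)=q\cdot D\Psi(w)$. Then $\min_id_i\le\Phi'\le\max_id_i$. For $P=\Psi(w)$, the condition $\ell\in\cS$ and the prescribed limits become
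\begin{equation}\label{eq:filt}
w_t=\Delta\Phi(w)\quad\text{for }t>0,\qquad w(0,x)=w_0(x):=q\cdot U_\infty(x/|x|)\quad\text{for }x\ne0 .
\end{equation}

\emph{Uniqueness.} Let $w$ and $\hat w$ be bounded positive solutions of \eqref{eq:filt} that are smooth for $t>0$ and attain $w_0$ pointwise. Kato's inequality gives $\partial_t|w-\hat w|\le\Delta|\Phi(w)-\Phi(\hat w)|$. We test with $\psi=\exp(-\sqrt{1+|x|^2})$, which satisfies $|\Delta\psi|\le C\psi$. Gr\"onwall's lemma then yields $w=\hat w$.

\emph{Existence.} We use the classical theory of uniformly parabolic scalar equations with smooth coefficients, see \cite[Ch.\,III--V]{LSU68}. For mollified initial data, \eqref{eq:filt} has a smooth solution with values in $[\min w_0,\max w_0]$. The local H\"older, gradient, and Schauder estimates bound all its derivatives in the interior. They also hold up to $t=0$ near every point where the derivatives of the data are bounded. Since $w_0$ is smooth for $x\neq0$, these bounds are uniform in the mollification parameter on compact subsets of
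\[
\Sigma=\big([0,\infty)\times\R^d\big)\setminus\{(0,0)\}.
\]
A subsequence converges to a solution $w\in\rC^\infty(\Sigma)$ of \eqref{eq:filt} with values in the same interval.

By uniqueness, $w(s^2t,sx)=w(t,x)$ for all $s>0$. So $P=\Psi(w)$ has the form $U(x/\sqrt t)$, and $U(s\vartheta)=P(s^{-2},\vartheta)\to U_\infty(\vartheta)$. The function $\partial_t^i\nabla^lP$ is homogeneous of degree $-2i-l$ under this scaling. It is bounded on the compact set $\{(t,x)\in\Sigma:t+|x|^2=1\}$. This proves the bounds in \eqref{eq:profile}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{le:gauss}]
We follow the flux estimate in \cite[Sec.\,2]{MiS23b}. Write $U=c^\circ\ee^\mu$ with $\mu(y)\in\cS^\perp$. Then $U'=U\mu'$, and \eqref{eq:tangent} gives $\cB(U')\ge a|U'|^2$. In particular $|QDU'|$ is comparable to $|U'|$. From $QDU''=-\frac y2QU'$ we obtain
\[
\frac{\mathrm d}{\mathrm dy}\,|QDU'|^2=-y\,\cB(U'),
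\]
and hence $|U'(y)|\le C\ee^{-y^2/C}$.

By \eqref{eq:tangent} and a dimension count, $\nu\mapsto QD(p\nu)$ is an isomorphism from $\cS^\perp$ onto the range of $Q$ for $p\in\cK$. Its inverse is smooth in $p$ near $\cK$. So the equation
\[
QD(U\mu'')=-QD(U\mu'\mu')-\tfrac y2\,Q(U\mu')
\]
can be solved for $\mu''$. By induction, all derivatives of $\mu$ and of $U$ exist and decay like Gaussians. For $i+l\ge1$ it follows that $\partial_t^i\partial_x^lP$ equals $t^{-i-l/2}$ times a function of $y$ with Gaussian decay. As $\omega=t^{-1}(1+y^2)^{-1}$, this implies \eqref{eq:profile}.
\end{proof}

\end{document}
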